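# A short proof of the Bowen–Nevo ergodic theorem for hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen and Nevo proved that a non-elementary hyperbolic group carries a pointwise ergodic family of probability measures supported on spherical shells of bounded width, provided that its horofunction boundary coincides with its Gromov boundary. We give a short proof from the reverse martingale theorem and Hopf's ergodic theorem. It does not need the hypothesis on the boundaries, so it also covers all word metrics. An independent last section proves the Bowen–Nevo maximal inequality for balls by counting in a finite shell.

## 1. Introduction

### Statements

Let $d$ be a left-invariant metric with finite balls on a group $\Gamma$. Write $|g|=d(e,g)$, let $B(g,r)$ be the closed ball, and put $B_r=B(e,r)$. The Gromov product is $(x|y)_z=\frac12\big(d(x,z)+d(y,z)-d(x,y)\big)$. As in [BN], we assume throughout that $(\Gamma,d)$ is:

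- *hyperbolic*: for some $\delta\ge0$, $(x|y)_q\ge\min\{(x|z)_q,(y|z)_q\}-\delta$ for all $x,y,z,q$;
- *uniformly quasi-geodesic*: for some $c_0>0$, any two points are joined by a map $\gamma$ from a real interval to $\Gamma$ with $\big|d(\gamma(s),\gamma(t))-|s-t|\big|\le c_0$;
- *non-elementary*: the Gromov boundary has at least three points.

Given a measure-preserving action of $\Gamma$ on a probability space $(X,m)$ and a probability measure $\kappa$ on $\Gamma$, put
$$\kappa f(x)=\sum_g\kappa(g)f(g^{-1}x).$$
Let $\mathbb E[f|\Gamma]$ be the conditional expectation on the invariant sets. We give $L\log L$ its Orlicz norm.

**Theorem A.** *There are a constant $a_0$ and probability measures $(\kappa_r)_{r>0}$ on $\Gamma$, depending only on $(\Gamma,d)$, with the following properties.*

1. *$\kappa_r$ is supported on $\{g: r<|g|\le r+a_0\}$, and hence on the shell $\{g:r-a\le|g|\le r+a\}$ for every $a\ge a_0$.*
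2. *For every probability-preserving action and every $f\in L\log L$, we have $\kappa_rf\to\mathbb E[f|\Gamma]$ almost everywhere and in $L\log L$ as $r\to\infty$. For $f\in L^p$, $1<p<\infty$, the convergence holds almost everywhere and in $L^p$.*

This is the main theorem of Bowen and Nevo [BN, Theorem 1.3], without their extra assumption that the horofunction and Gromov boundaries coincide. That assumption can fail for word metrics [BN, §1.3].

Sections 2 and 3 contain the whole proof. For completeness, Section 4 also proves the maximal inequality [BN, Theorem 1.1], which we do not need for Theorem A.

**Theorem B.** *Let $\beta_r$ be the uniform probability measure on $B_r$. In every probability-preserving action,*
$$\Big\|\sup_{r>0}\beta_r|f|\Big\|_p\le C_p\|f\|_p\quad(p>1),\qquad \Big\|\sup_{r>0}\beta_r|f|\Big\|_1\le C\|f\|_{L\log L}.$$
*For all sufficiently large $a$, the same holds for the uniform measures $\sigma_{r,a}$ on $B_{r+a}\setminus B_{r-a}$, and for $\frac1r\int_0^r\sigma_{s,a}\,ds$.*

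### Previous work

For free groups with free generators, pointwise convergence of even spherical averages is due to Nevo and Stein in $L^p$, $p>1$ [NS], and to Bufetov in $L\log L$ [Bu]. Bufetov, Klimenko and Series [BKS] treat Fuchsian groups with suitable generators. For general word metrics, Fujiwara and Nevo [FN] obtained ergodic theorems under a mixing assumption on the action. Cesàro means of spherical averages converge in every action [BKK, PS], but these means are not supported on shells of bounded width.

The only proof of the shell theorem that I know is the one in [BN]. It constructs regular, asymptotically invariant sets in the Maharam extension of the Patterson–Sullivan boundary action, and applies the ergodic theory of amenable equivalence relations [BN2, BN3]. To identify the limit, it uses the type and stable type of the boundary action [B2], a comparison with a Poisson boundary [CM], and weak mixing of Poisson boundaries [AL].

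### What is new

The proof below uses none of those results. It rests on two observations.

- A compactness argument gives an invariant random copy of the dyadic group $\bigoplus\mathbb Z/2$ in $\Gamma$, lying roughly along a horosphere. Averages over its finite subgroups form a reverse martingale, so they converge.
- *The limit of this martingale never has to be identified.* We multiply on the left by an independent random walk, and stop the martingale when the product leaves $B_r$. The stopping rule puts the product in a shell. The ergodic theorem for the walk turns the unknown limit into $\mathbb E[f|\Gamma]$.

Like [BN, Theorem 1.3], Theorem A is an existence statement. Our measures differ from those constructed in [BN], and we do not claim that they are comparable to uniform measures.

Several ingredients have precedents. Averaging along a random horosphere comes from [BN1, BN]. Integrating a reverse martingale over an auxiliary space is Rota's method [Ro], used for group actions by Oseledets [Os] and Bufetov [Bu]. Bowen [B1] obtained invariant measures as limits from large spheres. Our final limit argument is that of Maker [Ma].

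### Classical tools

Theorem A uses two textbook theorems, both on a probability space.

**Doob** [Do, Ch. VII]. If $\mathcal F_n$ are decreasing $\sigma$-algebras and $F\in L\log L$, then $\mathbb E[F|\mathcal F_n]$ converges almost everywhere, and $\sup_n|\mathbb E[F|\mathcal F_n]|$ is integrable.

**Hopf** [DS, VIII.5–6]. If a positive linear operator $T$ contracts both $L^1$ and $L^\infty$, then $\frac1{k+1}\sum_{j=0}^kT^jh$ converges almost everywhere and in $L^1$ for every $h\in L^1$.

## 2. A dyadic horosphere

We write $s=t\pm C$ for $|s-t|\le C$. The three hypotheses are used in the following forms.

**(H)** $d(x,y)+d(z,q)\le\max\{d(x,z)+d(y,q),\ d(x,q)+d(y,z)\}+2\delta$.

**(Q)** If $0\le t\le d(x,y)$, there is $q$ with $d(x,q)=t\pm c$ and $d(q,y)=d(x,y)-t\pm c$. Here $c=2c_0$.

**(N)** There is $D_0$ such that for every $t$ there are $z_1,z_2,z_3$ with $|z_i|\ge t$ and $(z_i|z_j)_e\le D_0$ for $i\ne j$.

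Property (H) is a rearrangement of the definition. For (Q), take $q$ on a quasi-geodesic from $x$ to $y$. For (N), go far along sequences converging to three distinct boundary points.

Taking $q=e$ in (H) shows that shells are almost ultrametric. If $|x|,|y|,|z|$ lie in an interval of length $\ell$, then
$$d(x,y)\le\max\{d(x,z),d(z,y)\}+\ell+2\delta.\tag{1}$$

**Lemma 1.** *Let $D=D_0+2c+\delta$. For all $q,x,y\in\Gamma$ and $t\ge0$, there is $z$ with $d(q,z)=t\pm c$, $(x|z)_q\le D$ and $(y|z)_q\le D$.*

*Proof.* By left invariance, assume $q=e$. Take $z_1,z_2,z_3$ from (N). By (Q), there are $z_i'$ with $|z_i'|=t\pm c$ and $d(z_i',z_i)\le|z_i|-t+c$. The triangle inequality gives $(z_i'|z_j')_e\le D_0+2c$ for $i\neq j$. By hyperbolicity, at most one index has $(x|z_i')_e>D$, and at most one has $(y|z_i')_e>D$. Take a remaining index. ∎

Let $G=\bigoplus_{i\ge1}\mathbb Z/2$. For $u\in G$, let $\|u\|$ be the largest $i$ with $u_i=1$, and put $\|0\|=0$. Set
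$$G_n=\{u:\|u\|\le n\},\qquad \Sigma_n=\{u:\|u\|=n\}.$$
Thus $G_n$ is a subgroup of order $2^n$, and $\Sigma_n=G_n\setminus G_{n-1}$ is half of it for $n\ge1$.

**Lemma 2.** *There are $\lambda\ge3c$ and a map $\omega:G\to\Gamma$ such that*
$$\omega(0)=e,\qquad d(\omega(u),\omega(v))=\lambda\|u-v\|\pm\lambda\quad\text{for all }u,v\in G.\tag{2}$$

*Proof.* Put $b=2c+2D$, $K=2b+2\delta$ and $\lambda=6K$. Fix $N\ge1$, let $R=N\lambda$, and let $S=\{x:|x|=R\pm b\}$. This shell is nonempty by Lemma 1, and (1) holds in it with additive constant $K$.

*Moving within the shell.* Let $x\in S$, $1\le n\le N$ and $t=n\lambda/2$. Since $0\le R-t\le|x|$, (Q) gives $q$ with $|q|=R-t\pm c$ and $d(q,x)=t\pm(b+c)$. Lemma 1 gives $z$ with $d(q,z)=t\pm c$ and $(e|z)_q,(x|z)_q\le D$. Then
$$|z|=|q|+d(q,z)-2(e|z)_q=R\pm b,$$
$$d(x,z)=d(x,q)+d(q,z)-2(x|z)_q=2t\pm2b.$$
Setting $\phi_n(x)=z$ defines a map $\phi_n:S\to S$ with $d(x,\phi_nx)=n\lambda\pm K$.

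*Composing the moves.* By (1) and induction on $n$,
$$d\big(x,\ \phi_1^{u_1}\cdots\phi_n^{u_n}x\big)\le n\lambda+2K\qquad(x\in S,\ u_i\in\{0,1\}).\tag{3}$$
Indeed, passing through $\phi_n^{u_n}x$ bounds this distance by $\max\{n\lambda+K,\ (n-1)\lambda+2K\}+K$.

Fix $x_0\in S$, and put $\omega_N(u)=\phi_1^{u_1}\cdots\phi_N^{u_N}x_0$ for $u\in G_N$. Suppose $\|u-v\|=n\ge1$, say with $u_n=0$ and $v_n=1$. Let
$$x=\phi_{n+1}^{u_{n+1}}\cdots\phi_N^{u_N}x_0,\qquad \Delta=d(\omega_N(u),\omega_N(v)).$$
By (3), both $d(x,\omega_N(u))$ and $d(\phi_nx,\omega_N(v))$ are at most $(n-1)\lambda+2K=n\lambda-4K$. Two applications of (1) give each of
$$\Delta\le n\lambda+3K,\qquad n\lambda-K\le d(x,\phi_nx)\le\max\{\Delta,\ n\lambda-4K\}+2K.$$
Hence $\Delta=n\lambda\pm3K$.

After left translation by $x_0^{-1}$, the map $\omega_N$ satisfies (2) on $G_N$. Balls are finite, so a subsequence converges pointwise as $N\to\infty$. Its limit satisfies (2) on $G$. ∎

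## 3. Proof of Theorem A

### Step 1. A random horosphere

Let $\Omega$ be the set of all maps $\omega$ satisfying (2). It is a nonempty closed subset of $\prod_{u\in G}B_{\lambda\|u\|+\lambda}$, so it is compact and metrizable. The group $G$ acts on it continuously by changing the base point:
$$(u\cdot\omega)(v)=\omega(u)^{-1}\omega(u+v).$$
Fix a $G$-invariant probability measure $P$ on $\Omega$. For example, choose $\omega_0\in\Omega$ and take a weak* limit point of the laws of $u\cdot\omega_0$, with $u$ uniform in $G_n$.

### Step 2. A random walk

The ball $B_\lambda$ generates $\Gamma$. Indeed, by (Q), any $g$ with $|g|\ge2c$ is the product of an element of $B_{3c}$ and an element of length at most $|g|-c$. Let $\mu$ be uniform on $B_\lambda$, and put
$$\nu_k=\frac1{k+1}\sum_{j=0}^k\mu^{*j}.$$
Then $\nu_k$ is supported on $B_{k\lambda}$, and in every probability-preserving action
$$\nu_kh\to\mathbb E[h|\Gamma]\quad\text{almost everywhere, for all }h\in L^1.\tag{4}$$

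The convergence is Hopf's theorem. For bounded $h$, the limit is fixed by $\mu$, so it is $\Gamma$-invariant by strict convexity of $L^2$. It has the same integrals as $h$ over invariant sets, so it equals $\mathbb E[h|\Gamma]$. Both the limit operator and $\mathbb E[\,\cdot\,|\Gamma]$ contract $L^1$, so they agree on all of $L^1$.

### Step 3. The measures and their support

Given $r>0$, let $k=k(r)=\lfloor r/(2\lambda)\rfloor$. Choose independently $w\in\Gamma$ with law $\nu_k$ and $\omega\in\Omega$ with law $P$. Note that $|w|\le r/2$. Define
$$\tau=\tau(r,w,\omega)=\min\{n\ge0:\ |w\,\omega(u)|>r\text{ for all }u\in\Sigma_n\}.$$
This is finite by (2), and it is a Borel function of $\omega$. Finally, choose $u$ uniformly in $\Sigma_\tau$.

**Let $\kappa_r$ be the law of $w\,\omega(u)$.**

We have $\tau\ge1$ because $|w|\le r$. Also $r<|w\,\omega(u)|\le r/2+(\tau+1)\lambda$, so
$$\tau\ge k.\tag{5}$$

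By minimality of $\tau$, some $v\in\Sigma_{\tau-1}$ has $|w\,\omega(v)|\le r$. Apply (H) to the four points $w^{-1},\omega(u),e,\omega(v)$, and then use (2):
$$\begin{aligned}|w\,\omega(u)|+|\omega(v)|&\le\max\big\{|w|+d(\omega(u),\omega(v)),\ |w\,\omega(v)|+|\omega(u)|\big\}+2\delta\\&\le r+(\tau+1)\lambda+2\delta.\end{aligned}$$
Since $|\omega(v)|\ge(\tau-2)\lambda$, we obtain $r<|w\,\omega(u)|\le r+3\lambda+2\delta$. This proves assertion 1, with $a_0=3\lambda+2\delta$.

### Step 4. A reverse martingale

Fix an action on $(X,m)$ and a function $f\in L\log L$. The formula
$$u\cdot(\omega,x)=(u\cdot\omega,\ \omega(u)^{-1}x)$$
defines an action of $G$ on $\Omega\times X$ that preserves $P\times m$. Averaging over a finite group is conditional expectation on its invariant sets. Therefore
$$M_n(\omega,x)=2^{-n}\sum_{u\in G_n}f(\omega(u)^{-1}x)$$
is the conditional expectation of $(\omega,x)\mapsto f(x)$ on the $G_n$-invariant sets. These $\sigma$-algebras decrease. By Doob's theorem, the averages
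$$A_n(\omega,x)=\frac1{\#\Sigma_n}\sum_{u\in\Sigma_n}f(\omega(u)^{-1}x)=(2M_n-M_{n-1})(\omega,x)\qquad(n\ge1)$$
converge almost everywhere to some $A_\infty$, and $\sup_n|A_n|$ is integrable. Put
$$\bar f(x)=\int A_\infty(\omega,x)\,dP(\omega),\qquad \varepsilon_j(x)=\int\sup_{n\ge j}|A_n-A_\infty|(\omega,x)\,dP(\omega).$$
These functions are in $L^1(X)$. For every $\Gamma$-invariant set $Y$, we have $\int_{\Omega\times Y}A_n=\int_Yf$. Dominated convergence thus gives
$$\mathbb E[\bar f|\Gamma]=\mathbb E[f|\Gamma],\qquad\|\varepsilon_j\|_1\to0.\tag{6}$$

### Step 5. Convergence

By the definition of $\kappa_r$,
$$\kappa_rf(x)=\sum_w\nu_k(w)\int A_{\tau(r,w,\omega)}(\omega,w^{-1}x)\,dP(\omega).$$
By (5), for $x$ outside a single null set,
$$|\kappa_rf(x)-\nu_k\bar f(x)|\le\nu_k\varepsilon_j(x)\qquad\text{whenever }k=k(r)\ge j.$$
Fix $j$ and let $r\to\infty$. Applying (4) to $\bar f$ and to $\varepsilon_j$, and using (6), we get
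$$\limsup_{r\to\infty}\big|\kappa_rf-\mathbb E[f|\Gamma]\big|\le\mathbb E[\varepsilon_j|\Gamma]\quad\text{almost everywhere}.$$
The right side has integral $\|\varepsilon_j\|_1$, which tends to $0$. So $\kappa_rf\to\mathbb E[f|\Gamma]$ almost everywhere. This covers $L^p\subset L\log L$ for every $p>1$.

For bounded $f$, bounded convergence gives convergence in every $L^p$ with $p<\infty$, and hence in $L\log L$. Bounded functions are dense in these spaces, and $\kappa_r$ and $\mathbb E[\,\cdot\,|\Gamma]$ are contractions on them. Norm convergence for all $f$ follows. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

This section is a finite version of the covering argument in [BN]. A large shell with counting measure replaces the measured boundary, and we finish with Calderón's transference argument [Ca].

Put $V(t)=\#B_t$, so that $V(t)=0$ for $t<0$, and put $c'=c+2\delta$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $(\Gamma,d)$.

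### Three counting estimates

First,
$$\#\big(B(y,r)\cap B(z,s)\big)\le V(t+c'),\qquad\text{where }t=\tfrac12\big(r+s-d(y,z)\big).\tag{7}$$
This is trivial unless $0\le t\le\min(r,s)$. In that case, (Q) gives $q$ with $d(y,q)\le r-t+c$ and $d(q,z)\le s-t+c$. For $g$ in the intersection, (H) gives $d(g,q)+d(y,z)\le r+s-t+c'$. That is, $d(g,q)\le t+c'$.

Second, there is $\ell>0$ such that, for all real $t$,
$$V(t-\ell/2+c')\le\tfrac14V(t-c),\quad\text{and in particular}\quad V(t-\ell)\le\tfrac14V(t).\tag{8}$$
Here we use the classical fact that a non-elementary hyperbolic group contains a free group on two generators $g_1,g_2$ [GH, Ch. 8]. (By (Q), our metric is quasi-isometric to a word metric.) Let $\rho=\max_i|g_i|$. The $2V(t)$ edges $\{g,gg_i\}$, $g\in B_t$, form a forest with vertices in $B_{t+\rho}$. Hence $V(t+\rho)\ge2V(t)$, and $\ell=4\rho+2c+2c'$ works.

Third, we have a form of Coornaert's growth estimate [Co]:
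$$V(r+s)\lesssim V(r)V(s)\lesssim V(r+s)\qquad(r,s\ge0).\tag{9}$$
For the left inequality, (Q) gives $B_{r+s}\subset B_{r+2c}B_s$. Using this twice gives $V(r+s)\le V(4c)V(r)V(s)$.

For the right inequality, count the pairs $(g,h)$ with
$$r-\ell<|g|\le r,\qquad d(g,h)\le s,\qquad |h|>r+s-2\ell.$$
By (8), there are at least $\frac34V(r)$ choices of $g$. For each of them, (7) and (8) leave at least $\frac34V(s)$ choices of $h$. On the other hand, $h$ lies in $B_{r+s}$, and by (7) each $h$ occurs in at most $V(\ell+c')$ pairs. This proves (9).

### A maximal inequality on a shell

Fix $R>c$, and let $S=B_R\setminus B_{R-\ell}$. By (7) and (9),
$$\#(S\cap B(y,r))\lesssim V(r/2)\qquad(y\in S,\ r>0).\tag{10}$$
For a function $F$ on $S$, define
$$\mathcal MF(y)=\sup_{r>0}\frac1{V(r/2)}\sum_{z\in S\cap B(y,r)}|F(z)|.$$
By (10), $\mathcal M$ is bounded on $\ell^\infty(S)$.

It also has weak type $(1,1)$. For each $y$ with $\mathcal MF(y)>\alpha$, choose a radius witnessing this. Going through these radii in decreasing order, greedily select disjoint sets $S\cap B(y_i,r_i)$. By (1), the balls $B(y_i,r_i+\ell+2\delta)$ cover $\{\mathcal MF>\alpha\}$. By (9) and (10),
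$$\#\{\mathcal MF>\alpha\}\lesssim\sum_iV(r_i/2)\le\alpha^{-1}\sum_S|F|.$$

Write $\mathrm{Av}$ for the uniform average over $S$. The two bounds give $\#\{\mathcal MF>C\alpha\}\lesssim\alpha^{-1}\sum_{|F|>\alpha}|F|$. Integrating in $\alpha$ as usual yields, with constants independent of $R$,
$$\mathrm{Av}\,(\mathcal MF)^p\le C_p\,\mathrm{Av}\,|F|^p\quad(1<p<\infty),\qquad \mathrm{Av}\,\mathcal MF\lesssim1+\mathrm{Av}\big(|F|\log^+|F|\big).\tag{11}$$

### Transference

We claim that
$$\#\{y\in S:yg\in S\}\gtrsim\frac{\#S}{V(r/2)}\qquad\text{if }|g|\le r\le2R-2c.\tag{12}$$
Since $S=S^{-1}$, the left side equals $\#(S\cap gS)$. Put $t=R-|g|/2$. The set $B_R\cap gB_R$ contains the ball of radius $t-c$ about an approximate midpoint of $e$ and $g$, given by (Q). By (7) and (8), each of $B_{R-\ell}\cap gB_R$ and $B_R\cap gB_{R-\ell}$ has at most $\frac14V(t-c)$ elements. Therefore
$$\#(S\cap gS)\ge\tfrac12V(t-c)\ge\tfrac12V(R-r/2-c),$$
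and (9) gives (12).

For $x\in X$, define $F_x(z)=f(z^{-1}x)$ on $S$. Then $F_{yx}(yg)=f(g^{-1}x)$ whenever $yg\in S$. For $r\le2R-2c$, (12) and (9) give
$$\mathrm{Av}_y\,\mathcal MF_{yx}(y)\gtrsim\frac1{V(r/2)^2}\sum_{g\in B_r}|f(g^{-1}x)|\gtrsim\beta_r|f|(x).$$
By Jensen's inequality and the invariance of $m$, for $1\le p<\infty$,
$$\int\sup_{r\le2R-2c}(\beta_r|f|)^p\,dm\le C^p\int\mathrm{Av}\,(\mathcal MF_x)^p\,dm(x).$$
Apply (11), use the invariance of $m$ again, and let $R\to\infty$. This gives the $L^p$ inequality and, by homogeneity, the $L\log L$ inequality. The case $p=\infty$ is trivial.

Finally, (8) gives $\sigma_{r,a}\le\frac43\beta_{r+a}$ for $a\ge\ell/2$. So the inequalities pass to the $\sigma_{r,a}$ and to their convex combinations. ∎

## References

- [AL] J. Aaronson, M. Lemańczyk, *Exactness of Rokhlin endomorphisms and weak mixing of Poisson boundaries*, Contemp. Math. 385 (2005).
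- [B1] L. Bowen, *Invariant measures on the space of horofunctions of a word hyperbolic group*, arXiv:0712.4158.
- [B2] L. Bowen, *The type and stable type of the boundary of a Gromov hyperbolic group*, arXiv:1209.2181.
- [BN] L. Bowen, A. Nevo, *von Neumann and Birkhoff ergodic theorems for negatively curved groups*, Ann. Sci. Éc. Norm. Supér. 48 (2015). Numbering follows arXiv:1303.4109.
- [BN1] L. Bowen, A. Nevo, *Geometric covering arguments and ergodic theorems for free groups*, Enseign. Math. 59 (2013).
- [BN2] L. Bowen, A. Nevo, *Pointwise ergodic theorems beyond amenable groups*, arXiv:1103.2519.
- [BN3] L. Bowen, A. Nevo, *Amenable equivalence relations and the construction of ergodic averages for group actions*, arXiv:1303.4426.
- [Bu] A. Bufetov, *Convergence of spherical averages for actions of free groups*, Ann. of Math. 155 (2002).
- [BKK] A. Bufetov, M. Khristoforov, A. Klimenko, *Cesàro convergence of spherical averages for measure-preserving actions of Markov semigroups and groups*, arXiv:1101.5459.
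- [BKS] A. Bufetov, A. Klimenko, C. Series, *Convergence of spherical averages for actions of Fuchsian groups*, arXiv:1805.11743.
- [Ca] A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968).
- [CM] C. Connell, R. Muchnik, *Harmonicity of quasiconformal measures and Poisson boundaries of hyperbolic spaces*, Geom. Funct. Anal. 17 (2007).
- [Co] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).
- [Do] J. L. Doob, *Stochastic Processes*, Wiley, 1953.
- [DS] N. Dunford, J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
- [FN] K. Fujiwara, A. Nevo, *Maximal and pointwise ergodic theorems for word-hyperbolic groups*, Ergodic Theory Dynam. Systems 18 (1998).
- [GH] É. Ghys, P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.
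- [Ma] P. T. Maker, *The ergodic theorem for a sequence of functions*, Duke Math. J. 6 (1940).
- [NS] A. Nevo, E. M. Stein, *A generalization of Birkhoff's pointwise ergodic theorem*, Acta Math. 173 (1994).
- [Os] V. I. Oseledets, *Markov chains, skew products and ergodic theorems for "general" dynamic systems*, Theory Probab. Appl. 10 (1965).
- [PS] M. Pollicott, R. Sharp, *Ergodic theorems for actions of hyperbolic groups*, Proc. Amer. Math. Soc. 141 (2013).
- [Ro] G.-C. Rota, *An "Alternierende Verfahren" for general positive operators*, Bull. Amer. Math. Soc. 68 (1962).
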